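\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\gap}{gap}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\DR}{D_{\mathrm R}}
\newcommand{\Ecov}{E^{\mathrm{cov}}}
\newcommand{\EK}{E^{\mathrm{Keyl}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\fn}{\mathfrak n}

\title{The Hoeffding exponent of covariant quantum measurements in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ and $\sigma$ be faithful states on $\mathbb C^d$. Suppose that $\rho^{\otimes n}$ is tested against $\sigma^{\otimes n}$ by a $U(d)$-covariant measurement, followed by an arbitrary classical decision. The optimal trade-off between the two error exponents was found by Hayashi and Cheng for $d=2$, and left open for $d\ge3$. We give an exact variational formula for it in every dimension, in terms of equivariant plurisubharmonic functions on $GL(d,\mathbb C)$. We then show that Keyl's measurement attains the optimum at all rates for an open set of pairs $(\rho,\sigma)$, and on an interval at each end of the trade-off curve for all pairs with simple spectra.
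\end{abstract}

\section{Introduction}

A quantum system sometimes has to be measured before the hypotheses about it are specified, or without access to the reference frame in which they are expressed. It is then natural to use a measurement that is covariant under the unitary group, and to let the hypotheses enter only in the classical processing of the outcome. One would like to know how fast the errors of such a test can decay as the number of copies grows.

The tensor powers of $\mathbb C^d$ split into isotypical components, so this is a question about irreducible representations whose highest weight goes to infinity in a given direction. We shall answer it by replacing sequences of measurements with their limiting potentials. Let us first describe the setting.

Fix $d\ge2$, and set $K:=U(d)$ and $G:=GL(d,\mathbb C)$. Let $B\subset G$ be the subgroup of upper triangular matrices, and $T\subset K$ the diagonal torus. A \emph{state} is a positive semidefinite matrix of trace one; it is \emph{faithful} if it is invertible. We write $\|\cdot\|$ for the Hilbert--Schmidt norm, $\Delta_j$ for the $j$-th leading principal minor, and $\mathrm dk$ for the Haar probability measure of $K$.

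\begin{defn}
A \emph{covariant test} on $n$ copies consists of the following data:
\begin{enumerate}
\item a standard Borel space $\Omega$ with a Borel action of $K$;
\item a positive operator valued measure $M$ on $\Omega$, acting on $(\mathbb C^d)^{\otimes n}$, such that $M(\Omega)=\one$ and $M(kZ)=k^{\otimes n}M(Z)\,(k^*)^{\otimes n}$ for all $k\in K$ and all Borel sets $Z$;
\item a measurable function $\vartheta:\Omega\to[0,1]$, the probability of accepting $\rho$.
\end{enumerate}
Given faithful states $\rho$ and $\sigma$, the errors of the test are
$$
\alpha_n:=\int_\Omega(1-\vartheta)\,\tr\big(\rho^{\otimes n}\,\mathrm dM\big),\qquad
\beta_n:=\int_\Omega\vartheta\,\tr\big(\sigma^{\otimes n}\,\mathrm dM\big).
$$
For $r>0$, the \emph{covariant Hoeffding exponent} is
$$
\Ecov(r):=\sup\Big\{\liminf_{n\to\infty}-\tfrac1n\log\alpha_n\ :\ \liminf_{n\to\infty}-\tfrac1n\log\beta_n\ge r\Big\},
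$$
where the supremum is over all sequences of covariant tests.
\end{defn}

No invariance is required of $\vartheta$, which may depend on $\rho$ and $\sigma$.

Let $\mathcal C$ be the cone of all $\lambda\in\mathbb R^d$ with $\lambda_1\ge\dots\ge\lambda_d\ge0$. For $\lambda\in\mathcal C$ we set $\lambda_{d+1}:=0$ and
$$
m_j(\lambda):=\lambda_j-\lambda_{j+1},\qquad |\lambda|:=\sum_i\lambda_i,\qquad \Ent(\lambda):=-\sum_i\lambda_i\log\lambda_i .
$$
Let $\mathcal C_1:=\{\lambda\in\mathcal C:|\lambda|=1\}$.

The standard covariant measurement is the one introduced by Keyl \cite{K}, which is built from the orbits of highest weight vectors. Its outcome is a state $\tau$. On the input $X^{\otimes n}$, with $X$ faithful, the outcome satisfies a large deviation principle whose rate is the \emph{reverse relative entropy}
\begin{equation}\label{eqn:DR}
\DR(\tau\|X):=-\Ent(\lambda)-\sum_{j=1}^d m_j(\lambda)\log\Delta_j(k^*Xk);
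\end{equation}
here $\tau=k\diag(\lambda)k^*$, with $k\in K$ and $\lambda\in\mathcal C_1$. The function $\DR$ is jointly continuous and nonnegative, and it vanishes only when $\tau=X$.

Hayashi and Cheng (\cite{HC}, \S3.1) proved that the Hoeffding exponent of Keyl's measurement is, for every $r>0$,
\begin{equation}\label{eqn:EK}
\EK(r)=\min_{\DR(\tau\|\sigma)\le r}\DR(\tau\|\rho)=\inf_{\DR(\tau\|\sigma)<r}\DR(\tau\|\rho).
\end{equation}
In particular $\Ecov\ge\EK$, and $\EK$ is continuous from the left. They also proved that $\Ecov(r)$ vanishes exactly when $r\ge\DR(\rho\|\sigma)$, and that $\Ecov=\EK$ if $d=2$. For $d\ge3$ they obtained upper and lower bounds, and the exact value remained open.

To state our formula, we need the following notion.

\begin{defn}
For $\lambda\in\mathcal C$, let $\PSH_\lambda$ be the set of plurisubharmonic functions $U\not\equiv-\infty$ on $G$ such that
\begin{equation}\label{eqn:equiv}
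U(gb)=U(g)+\sum_{i=1}^d\lambda_i\log|b_{ii}|^2\qquad(g\in G,\ b\in B).
\end{equation}
For a positive definite matrix $X$, set
$$
\Phi_U(X):=\max\{U(g):gg^*=X\}.
$$
If $\lambda\in\mathcal C_1$, a \emph{potential of weight $\lambda$} is a function $U\in\PSH_\lambda$ with $\max_KU=0$. We denote the set of these by $\mathcal P_\lambda$. The \emph{rate function} of $U\in\mathcal P_\lambda$ is
$$
I_U(X):=-\Ent(\lambda)-\Phi_U(X).
$$
\end{defn}

For integral $\lambda$, the elements of $\PSH_\lambda$ are the weights of the singular semipositive metrics on the Borel--Weil line bundle over $G/B$.

\begin{thm}\label{thm:formula}
For every $d\ge2$, all faithful states $\rho,\sigma$ and every $r>0$,
\begin{equation}\label{eqn:formula}
\Ecov(r)=\inf_{\lambda\in\mathcal C_1}\ \sup_{U\in\mathcal P_\lambda}\
\inf\big\{I_U(k^*\rho k)\,:\,k\in K,\ I_U(k^*\sigma k)<r\big\},
\end{equation}
where $\inf\emptyset=+\infty$.
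\end{thm}

Keyl's measurement corresponds to one particular potential of each weight (\S\ref{sctn:keyl}). Other potentials can have a much larger rate function at a given state (\S\ref{sctn:squeezed}), so the supremum in (\ref{eqn:formula}) cannot be found by a pointwise comparison. Our second result evaluates (\ref{eqn:formula}) under a condition on the minimizers in (\ref{eqn:EK}).

\begin{defn}
Let $\mathcal M(r)$ be the set of states at which the minimum in (\ref{eqn:EK}) is attained. If $\tau$ has spectrum $\lambda\in\mathcal C_1$, set $\gap(\tau):=\min_{j<d}m_j(\lambda)$.
\end{defn}

\begin{thm}\label{thm:keyl}
For every $d\ge2$ and $\kappa>0$ there exists $\delta>0$ with the following property. Let $\rho,\sigma\ge\kappa\one$ be states, and let $r>0$. Assume that every $\tau\in\mathcal M(r)$ satisfies
\begin{equation}\label{eqn:hyp}
\gap(\tau)>\kappa,\qquad\min\big\{\|[\tau,\rho]\|,\ \|[\tau,\sigma]\|\big\}<\delta .
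\end{equation}
Then $\Ecov(r)=\EK(r)$.
\end{thm}

The conclusion is an exact equality, with no error term in $\delta$. Only one of the two commutators has to be small, so $\rho$ and $\sigma$ may be far from commuting.

\begin{cor}\label{cor:ends}
Let $\rho\ne\sigma$ be faithful states on $\mathbb C^d$.
\begin{enumerate}
\item If $\sigma$ has simple spectrum, there exists $r_0>0$ such that $\Ecov(r)=\EK(r)$ for $0<r\le r_0$.
\item If $\rho$ has simple spectrum, there exists $r_1\in\big(0,\DR(\rho\|\sigma)\big)$ such that $\Ecov(r)=\EK(r)$ for $r\ge r_1$.
\end{enumerate}
\end{cor}

On an open set of pairs we obtain the whole curve.

\begin{cor}\label{cor:open}
Let $\rho_0$ and $\sigma_0$ be faithful diagonal states, possibly equal, with strictly decreasing diagonal entries. Then $(\rho_0,\sigma_0)$ has a neighborhood in the space of all pairs of states on which $\Ecov(r)=\EK(r)$ for every $r>0$.
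\end{cor}

\begin{rem}
Formula (\ref{eqn:formula}) holds without restriction and involves no limit in $n$, but its supremum runs over an infinite dimensional set. We reduce it to the finite dimensional expression (\ref{eqn:EK}) only under the hypothesis of Theorem \ref{thm:keyl}. We do not decide whether $\Ecov=\EK$ for all pairs and all rates when $d\ge3$.
\end{rem}

We close with some comments on the literature. Without the covariance constraint, the Hoeffding exponent was determined in \cite{Ha}, \cite{N} and \cite{ANSV}. The large deviation theory of covariant measurements begins with \cite{KW} and \cite{K}, and was extended to general moment maps in \cite{BCV} and \cite{FW}. The optimality of Keyl's rate function for covariant \emph{estimation} is the subject of \cite{GMPW}. In a testing problem, the likelihoods of two states have to be controlled at one and the same outcome. This is the main difficulty in Theorem \ref{thm:keyl}.

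The proof of Theorem \ref{thm:formula} combines Schur--Weyl duality with two standard tools. These are the compactness of families of plurisubharmonic functions, and the Bergman kernel asymptotics of \cite{T}, \cite{Ct}, \cite{Z}, applied along a ladder of representations in the sense of \cite{GS}. The proof of Theorem \ref{thm:keyl} rests on an inequality for pairs of subharmonic functions (Proposition \ref{prop:plane}), which we apply in Bochner's coordinates \cite{Bo} on the flag manifold. The power series argument in Lemma \ref{lem:carleman} is a variant of Carleman's proof of the isoperimetric inequality \cite{Ca}.

\section{Examples}

\subsection{Example 1}\label{sctn:keyl}

For $\lambda\in\mathcal C_1$, consider
$$
U_\lambda(g):=\sum_{j:\,m_j(\lambda)>0}m_j(\lambda)\log|\Delta_j(g)|^2 .
$$
By the Cauchy--Binet formula, $|\Delta_j(g)|^2\le\Delta_j(gg^*)$, with equality for all $j$ when $g$ is lower triangular. Hence $U_\lambda\in\mathcal P_\lambda$, and
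$$
I_{U_\lambda}(k^*Xk)=\DR\big(k\diag(\lambda)k^*\,\big\|\,X\big).
$$
If we use only $U=U_\lambda$ on the right hand side of (\ref{eqn:formula}), we recover (\ref{eqn:EK}).

\subsection{Example 2}\label{sctn:chi}

For $\lambda\in\mathcal C$, set
\begin{equation}\label{eqn:chi}
\chi_\lambda(g):=\sum_{j=1}^d m_j(\lambda)\log\Delta_j(g^*g).
\end{equation}
Since $\Delta_j(g^*g)=\|ge_1\wedge\dots\wedge ge_j\|^2$, we have $\chi_\lambda\in\PSH_\lambda$. This function is smooth and left $K$-invariant, and it vanishes on $K$.

Let $X$ be a faithful state with spectrum $x\in\mathcal C_1$. Then $\Delta_j(k^*Xk)$ is at most $x_1\cdots x_j$, the top eigenvalue of $\bigwedge^jX$. For $\lambda\in\mathcal C_1$ it follows that
$$
I_{\chi_\lambda}(X)=D(\lambda\|x):=\sum_i\lambda_i\log(\lambda_i/x_i),
$$
which is the rate of \cite{KW}. It also follows that
\begin{equation}\label{eqn:spectral}
\DR(\tau\|X)\ge D(\lambda\|x)\qquad\text{if $\tau$ has spectrum $\lambda$.}
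\end{equation}
If both spectra are simple, then the top eigenvalue of each $\bigwedge^jX$ is simple and $m_j(\lambda)>0$ for $j<d$. In this case, equality holds in (\ref{eqn:spectral}) exactly when $\tau$ and $X$ have the same ordered eigenlines.

\subsection{Example 3}\label{sctn:squeezed}

Take $d=2$, $\lambda=(1,0)$ and $U(g):=\log|g_{11}^2+g_{21}^2|$. Then $U\in\mathcal P_\lambda$. If $X=gg^*$, then $e^{\Phi_U(X)}$ is the operator norm of the symmetric matrix $g^tg$. Hence $e^{2\Phi_U(X)}$ is the top eigenvalue of $X\overline X$. For
$$
X=\frac12\begin{pmatrix}1&-\mathrm iy\\ \mathrm iy&1\end{pmatrix},\qquad 0<y<1,
$$
we obtain $I_U(X)=\log2-\frac12\log(1-y^2)$, whereas $I_{U_\lambda}(X)=\log2$. The difference is unbounded as $y\to1$.

\section{Proof of Theorem \ref{thm:formula}}

\subsection{Preliminaries}

\subsubsection{Compactness of potentials}

We shall use the following facts (\cite{Ho}, \S3.2 and \S4.1). On a connected open set, let $(U_n)$ be a sequence of plurisubharmonic functions that is locally uniformly bounded above. Then either $U_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\mathrm{loc}}$ to a plurisubharmonic function. If $U_n\to U$ in $L^1_{\mathrm{loc}}$, then $\limsup\max_ZU_n\le\max_ZU$ for every compact set $Z$ (Hartogs' lemma). Finally, a plurisubharmonic function is everywhere the limit of its averages over small balls.

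\begin{lem}\label{lem:basic}
Let $\lambda\in\mathcal C$.
\begin{enumerate}
\item If $U\in\PSH_\lambda$ and $g,\Gamma\in G$, then
\begin{equation}\label{eqn:key}
U(g)\le\Phi_U(\Gamma\Gamma^*)+\chi_\lambda(\Gamma^{-1}g).
\end{equation}
In particular, $\Phi_U$ is finite.
\item If $U\in\PSH_\lambda$ and $X\le cY$, then $\Phi_U(X)\le\Phi_U(Y)+|\lambda|\log c$.
\item Suppose that $\lambda^{(n)}\to\lambda$, that $U_n\in\PSH_{\lambda^{(n)}}$, and that $\Phi_{U_n}(\one)$ is bounded. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to an element of $\PSH_\lambda$.
\item Suppose that $\lambda^{(n)}\to\lambda$, and that $U_n\in\PSH_{\lambda^{(n)}}$ converges in $L^1_{\mathrm{loc}}$ to $U\in\PSH_\lambda$. Then $\Phi_{U_n}\to\Phi_U$ locally uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Gamma^{-1}g=kb$, with $k\in K$ and $b\in B$. Then $U(g)=U(\Gamma k)+\chi_\lambda(\Gamma^{-1}g)$, which gives 1.

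For 2, take $gg^*=X$ and $\Gamma=Y^{1/2}$ in (\ref{eqn:key}). Then $g^*Y^{-1}g\le c\one$, and so $\chi_\lambda(\Gamma^{-1}g)\le\sum_jj\,m_j(\lambda)\log c=|\lambda|\log c$.

In 3, the sequence is locally uniformly bounded above by (\ref{eqn:key}), and it does not tend to $-\infty$ uniformly on $K$. Hence a subsequence has a plurisubharmonic limit. For each $b$, this limit satisfies (\ref{eqn:equiv}) almost everywhere, and therefore everywhere.

As to 4, Hartogs' lemma gives $\limsup\Phi_{U_n}(X)\le\Phi_U(X)$. Passing to the limit in (\ref{eqn:key}) along a suitable subsequence, we get
$$
U(g)\le\liminf\Phi_{U_n}(X)+\chi_\lambda(X^{-1/2}g)
$$
almost everywhere. Since $\chi_\lambda$ is continuous, this holds everywhere. Taking $g\in X^{1/2}K$, we conclude that $\Phi_U(X)\le\liminf\Phi_{U_n}(X)$. The convergence is locally uniform, because the functions $\Phi_{U_n}$ are equicontinuous by 2.
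\end{proof}

\subsubsection{Recalls on representations}

For $\nu\in\mathcal C\cap\mathbb Z^d$, let $(V_\nu,\pi_\nu)$ be the irreducible representation of $G$ with highest weight $\nu$, endowed with a $K$-invariant Hermitian product. Let $e_\nu$ be a unit highest weight vector, and set $d_\nu:=\dim V_\nu$. By Schur--Weyl duality,
$$
(\mathbb C^d)^{\otimes n}=\bigoplus_{|\nu|=n}V_\nu\otimes\mathbb C^{f_\nu},\qquad
X^{\otimes n}=\bigoplus_{|\nu|=n}\pi_\nu(X)\otimes\one .
$$
There are at most $(n+1)^d$ summands. The dimension formulae of Weyl and Frobenius give, uniformly for $|\nu|=n$,
\begin{equation}\label{eqn:dims}
\log d_\nu=O(\log n),\qquad\log f_\nu=n\Ent(\nu/n)+O(\log n).
\end{equation}

To a nonzero operator $S\ge0$ on $V_\nu$ we associate the function
$$
R_S(g):=\big\langle\pi_\nu(g)e_\nu,\,S\,\pi_\nu(g)e_\nu\big\rangle .
$$
By the Borel--Weil theorem, the functions $R_S$ are exactly the nonzero finite sums $\sum|F_i|^2$, where each $F_i$ is holomorphic on $G$ and satisfies $F_i(gb)=F_i(g)\prod_jb_{jj}^{\nu_j}$. In particular $\log R_S\in\PSH_\nu$. For $S=\one$ we get $\log R_S=\chi_\nu$.

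\begin{lem}\label{lem:trace}
For every positive definite $X$,
$$
0\le\log\tr\big(S\,\pi_\nu(X)\big)-\Phi_{\log R_S}(X)\le\log d_\nu .
$$
\end{lem}

\begin{proof}
Let $Y:=\pi_\nu(X^{1/2})\,S\,\pi_\nu(X^{1/2})$. Then $R_S(X^{1/2}k)=\langle\pi_\nu(k)e_\nu,Y\pi_\nu(k)e_\nu\rangle$. This is at most $\tr Y$, and by Schur's lemma its average over $K$ is $\tr Y/d_\nu$.
\end{proof}

\subsubsection{Quantization of a potential}

The next statement shows that a potential can be realized for all highest weights in a conic neighborhood of its ray. The ray may be irrational, and it may lie on a wall of $\mathcal C$.

\begin{prop}\label{prop:quant}
Let $\lambda\in\mathcal C_1$, $U\in\mathcal P_\lambda$ and $\epsilon>0$. Let $\mathcal X$ be a compact set of positive definite matrices. Then there exist a neighborhood $\mathcal N$ of $\lambda$ in $\mathcal C_1$ and an integer $n_0$ with the following property. Whenever $\nu\in\mathcal C\cap\mathbb Z^d$, $|\nu|=n\ge n_0$ and $\nu/n\in\mathcal N$, there is a state $S$ on $V_\nu$ such that
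$$
\Big|\tfrac1n\log\tr\big(S\,\pi_\nu(X)\big)-\Phi_U(X)\Big|\le\epsilon\qquad(X\in\mathcal X).
$$
\end{prop}

\begin{proof}
We may assume that $\one\in\mathcal X$. The set $Z:=\{g\in G:gg^*\in\mathcal X\}$ is compact.

We first smooth $U$. By the Iwasawa decomposition and (\ref{eqn:equiv}), $U$ is determined by its restriction to $K$, and this restriction is integrable. For a smooth probability density $\varrho$ on $K$, the function
$$
U'(g):=\int_KU(kg)\,\varrho(k)\,\mathrm dk
$$
is therefore a smooth element of $\PSH_\lambda$. It tends to $U$ in $L^1_{\mathrm{loc}}$ as $\varrho$ concentrates at the identity. By Lemma \ref{lem:basic}, we can fix $\varrho$ so that $|\Phi_{U'}-\Phi_U|\le\epsilon/4$ on $\mathcal X$.

Next we make the weight rational and the curvature positive. Let $\gamma>0$ be small. Choose a rational $\lambda'\in\mathcal C$ such that $m_j(\lambda')=0$ if $m_j(\lambda)=0$, and
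$$
(1-2\gamma)\,m_j(\lambda)<m_j(\lambda')<(1-\gamma)\,m_j(\lambda)
$$
otherwise. Set $\mu:=\lambda'-(1-2\gamma)\lambda\in\mathcal C$, so that $|\mu|\le\gamma$, and define
$$
U'':=(1-2\gamma)\,U'+\chi_\mu\in\PSH_{\lambda'}.
$$
Let $Q\supseteq B$ be the stabilizer of the subspaces $\mathbb C^j\subset\mathbb C^d$ with $m_j(\lambda)>0$. Fix an integer $q\ge1$ with $q\lambda'\in\mathbb Z^d$. Then $q\lambda'$ defines a character of $Q$, hence a holomorphic line bundle $L$ on $G/Q$.

On $Q$, the function $\chi_{\lambda'}$ is pluriharmonic. For fixed $g$, the function $y\mapsto U''(gy)-\chi_{\lambda'}(y)$ on $Q$ thus descends to a plurisubharmonic function on the compact connected manifold $Q/B$, and is constant. Consequently $|F|^2e^{-qU''}$ is a smooth Hermitian metric on $L$. Its curvature is positive: $U'$ contributes a semipositive form, and $\chi_\mu$ contributes the K\"ahler form induced by the Pl\"ucker embeddings.

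For a positive line bundle on a compact manifold of dimension $m$, the Bergman density of $L^{\otimes l}$ lies between two positive multiples of $l^m$ when $l$ is large (\cite{T}, \cite{Ct}, \cite{Z}). Let $R_l:=\sum_i|F_i|^2$, where $(F_i)$ is an orthonormal basis of $H^0(G/Q,L^{\otimes l})$, viewed as functions on $G$. We obtain
\begin{equation}\label{eqn:bergman}
\frac1{lq}\log R_l-U''\longrightarrow0\quad\text{uniformly on $G$, as $l\to\infty$.}
\end{equation}

Finally we pass to nearby weights. Let $\mathcal N$ be the set of $\tilde\lambda\in\mathcal C_1$ such that $m_j(\tilde\lambda)\ge m_j(\lambda')$ for all $j$. This is a neighborhood of $\lambda$. Given $\nu$ with $\nu/n\in\mathcal N$, set $l:=\lfloor n/q\rfloor$ and $\nu':=\nu-lq\lambda'$. Then $\nu'\in\mathcal C\cap\mathbb Z^d$ and $|\nu'|\le2\gamma n+q$. By the Borel--Weil theorem, $R_l\,e^{\chi_{\nu'}}=R_{S'}$ for some $S'\ge0$ on $V_\nu$.

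On $Z$ we have $|\chi_\zeta|\le C|\zeta|$ for all $\zeta\in\mathcal C$. Hence (\ref{eqn:bergman}) gives
$$
\max_Z\Big|\tfrac1n\log R_{S'}-U'\Big|\le C'\gamma+o(1)\qquad(n\to\infty),
$$
uniformly in $\nu$, where $C'$ depends only on $Z$ and $U'$. Choose $\gamma$ so that $C'\gamma<\epsilon/4$. By Lemma \ref{lem:trace} and (\ref{eqn:dims}), for large $n$ we have
$$
\Big|\tfrac1n\log\tr\big(S'\pi_\nu(X)\big)-\Phi_U(X)\Big|\le\epsilon/2\qquad(X\in\mathcal X).
$$
Since $\one\in\mathcal X$ and $\Phi_U(\one)=0$, the state $S:=S'/\tr S'$ is as required.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Write $X_k:=k^*Xk$. For $a\in\mathbb R$, let us say that a potential $U$ is \emph{$a$-separating} if
\begin{equation}\label{eqn:sep}
I_U(\rho_k)\ge a\quad\text{or}\quad I_U(\sigma_k)\ge r\qquad\text{for every }k\in K.
\end{equation}
This means that the innermost infimum in (\ref{eqn:formula}) is at least $a$. It thus suffices to show that the following conditions are equivalent:
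\begin{enumerate}
\item[(i)] there are covariant tests with $\alpha_n\le e^{-na+o(n)}$ and $\beta_n\le e^{-nr+o(n)}$;
\item[(ii)] for every $\lambda\in\mathcal C_1$, some $U\in\mathcal P_\lambda$ is $a$-separating.
\end{enumerate}

Assume (i). Fix $\lambda$, and choose highest weights $\nu=\nu^{(n)}$ with $|\nu|=n$ and $\nu/n\to\lambda$. Let $(\Omega,M,\vartheta)$ be the $n$-th test. By covariance, for every $k\in K$,
$$
\beta_n=\int_\Omega\vartheta(k\omega)\,\tr\big(\sigma_k^{\otimes n}\,M(\mathrm d\omega)\big),
$$
and similarly for $\alpha_n$. Compress $M$ to $V_\nu\otimes\mathbb C^{f_\nu}$, and take the partial trace over $\mathbb C^{f_\nu}$. The result is a measure with values in the positive operators on $V_\nu$, of total trace $f_\nu d_\nu$. It can therefore be written as $f_\nu d_\nu\,S(\omega)\,\mathsf p(\mathrm d\omega)$, where $\mathsf p$ is a probability measure and each $S(\omega)$ is a state. We discard the other isotypical components and average over $k$. This gives
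\begin{align*}
\alpha_n&\ge f_\nu\int_\Omega\int_K\big(1-\vartheta(k\omega)\big)\tr\big(S(\omega)\,\pi_\nu(\rho_k)\big)\,\mathrm dk\,\mathsf p(\mathrm d\omega),\\
\beta_n&\ge f_\nu\int_\Omega\int_K\vartheta(k\omega)\,\tr\big(S(\omega)\,\pi_\nu(\sigma_k)\big)\,\mathrm dk\,\mathsf p(\mathrm d\omega).
\end{align*}
Since $e^{na}\alpha_n+e^{nr}\beta_n\le e^{o(n)}$, there is a state $S_n$ on $V_\nu$ such that
\begin{equation}\label{eqn:min}
f_\nu\int_K\min\Big\{e^{na}\tr\big(S_n\pi_\nu(\rho_k)\big),\ e^{nr}\tr\big(S_n\pi_\nu(\sigma_k)\big)\Big\}\,\mathrm dk\le e^{o(n)}.
\end{equation}

Set $U_n:=\frac1n\log R_{S_n}\in\PSH_{\nu/n}$. By Lemma \ref{lem:trace}, $\Phi_{U_n}(\one)\to0$. By Lemma \ref{lem:basic}, a subsequence converges to some $U\in\mathcal P_\lambda$. Along this subsequence, Lemmata \ref{lem:basic} and \ref{lem:trace} and (\ref{eqn:dims}) show that
$$
\tfrac1n\log\Big[f_\nu\tr\big(S_n\pi_\nu(X)\big)\Big]\longrightarrow-I_U(X),
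$$
locally uniformly in $X$. If (\ref{eqn:sep}) failed at some point, then by continuity it would fail by a fixed positive amount on a nonempty open subset of $K$. The left hand side of (\ref{eqn:min}) would then grow exponentially. Hence (ii) holds.

Conversely, assume (ii), and fix $\epsilon>0$. For each $\lambda$, apply Proposition \ref{prop:quant} to an $a$-separating potential, with $\mathcal X:=\{\rho_k,\sigma_k:k\in K\}$. Shrink the resulting neighborhood so that $\Ent$ varies on it by at most $\epsilon$. Finitely many of these neighborhoods cover $\mathcal C_1$. For all large $n$ and every $\nu$ with $|\nu|=n$, we thus have a state $S_\nu$ on $V_\nu$ and an $a$-separating potential $U^\nu$ such that
\begin{equation}\label{eqn:density}
f_\nu d_\nu\tr\big(S_\nu\pi_\nu(X)\big)\le e^{-n\,(I_{U^\nu}(X)-3\epsilon)}\qquad(X\in\mathcal X).
\end{equation}

Let $\Omega$ be the set of pairs $(\nu,k)$, with $K$ acting by left multiplication on $k$. Define
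$$
M(\nu,\mathrm dk):=d_\nu\,\big(\pi_\nu(k)\,S_\nu\,\pi_\nu(k)^*\otimes\one\big)\,\mathrm dk .
$$
This measure is covariant, and $M(\Omega)=\one$ by Schur's lemma. On the input $X^{\otimes n}$, the outcome has density $f_\nu d_\nu\tr\big(S_\nu\pi_\nu(X_k)\big)$.

Accept $\rho$ exactly when $I_{U^\nu}(\sigma_k)\ge r$. At all other outcomes, $I_{U^\nu}(\rho_k)\ge a$ by (\ref{eqn:sep}). Hence (\ref{eqn:density}) gives
$$
\alpha_n\le(n+1)^de^{-n(a-3\epsilon)},\qquad\beta_n\le(n+1)^de^{-n(r-3\epsilon)}.
$$
Letting $\epsilon\to0$ slowly enough as $n\to\infty$, we obtain (i).
\end{proof}

\section{Proof of Theorem \ref{thm:keyl}}

Given a potential $U$ whose weight is the spectrum of a minimizer $\tau$, we have to find one rotation at which both of its rates are at most Keyl's rates at $\tau$. We first solve a model problem, in which rotations are replaced by translations and the torus action. The solution satisfies the required inequalities with a quadratic surplus. This surplus then absorbs the difference between the model and the flag manifold.

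\subsection{Preliminaries}

\subsubsection{An inequality for two subharmonic functions}

For a bounded domain $D\subset\mathbb C$, set
$$
\ell(D):=\frac1{2\pi}\int_D\frac{\mathrm dx\,\mathrm dy}{|z|}.
$$
In polar coordinates $z=se^{\mathrm i\theta}$, this is the measure of $D$ with respect to $\mathrm ds\,\mathrm d\theta/2\pi$.

\begin{lem}\label{lem:carleman}
Let $D\ni0$ be the interior of a smooth Jordan curve, and let $a\in\mathbb R$. Suppose that $h$ is subharmonic on $\mathbb C$, that $h(0)=0$, and that $h(z)<2|z|\,(|z|-a)$ on $\partial D$. Then $\ell(D)>a$.
\end{lem}

\begin{proof}
Let $f$ be a conformal map of the unit disc onto $D$ with $f(0)=0$. It extends to a homeomorphism of the closures. Write $f(\zeta)=\zeta\,g(\zeta)^2$, with $g(\zeta)=\sum_{j\ge0}g_j\zeta^j$. Since $|f'|^2/|f|=|g+2\zeta g'|^2/|\zeta|$, a change of variables gives
$$
\ell(D)=\sum_{j\ge0}(2j+1)\,|g_j|^2 .
$$
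Let $\mathsf E$ denote the mean over the unit circle. Then $\mathsf E|f|=\sum_j|g_j|^2$. By the Cauchy--Schwarz inequality,
$$
\mathsf E|f|^2=\sum_{m\ge0}\Big|\sum_{i+j=m}g_ig_j\Big|^2\le\sum_{i,j\ge0}(i+j+1)\,|g_i|^2|g_j|^2=\ell(D)\,\mathsf E|f| .
$$
The sub-mean value inequality for $h\circ f$ now yields
$$
0\le\mathsf E(h\circ f)<2\,\mathsf E|f|^2-2a\,\mathsf E|f|\le2\big(\ell(D)-a\big)\,\mathsf E|f| .
$$
Therefore $\ell(D)>a$.
\end{proof}

\begin{prop}\label{prop:plane}
Let $h_1,h_2$ be subharmonic on $\mathbb C$, with $h_1(0)=h_2(0)=0$, and let $a,b\ge0$. Then there exist $u\in[-a,b]$ and $\zeta\in\mathbb C$ with $|\zeta|=1$ such that
$$
h_1\big((a+u)\zeta\big)\ge2au+2u^2,\qquad h_2\big((b-u)\zeta\big)\ge-2bu+2u^2 .
$$
\end{prop}

\begin{proof}
If $ab=0$, take $u=0$ and use the sub-mean value inequality. Suppose that $a,b>0$, and set $R:=a+b$. On the cylinder $[0,R]\times S^1$, consider the compact sets
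\begin{align*}
Z_1&:=\big\{(s,\zeta):h_1(s\zeta)\ge2s\,(s-a)\big\},\\
Z_2&:=\big\{(s,\zeta):h_2\big((R-s)\zeta\big)\ge2(R-s)(R-s-b)\big\}.
\end{align*}
With $u=s-a$, the claim is that $Z_1\cap Z_2\ne\emptyset$. Note that $Z_1$ contains the circle $s=0$, and $Z_2$ contains the circle $s=R$.

Assume that $Z_1\cap Z_2=\emptyset$. Choose a smooth function on the cylinder that equals $0$ near $Z_1$ and $1$ near $Z_2$. The preimage of a regular value in $(0,1)$ is a finite union of disjoint smooth closed curves. It avoids $Z_1\cup Z_2$ and separates the two boundary circles. Hence one of these curves, say $J$, separates them.

Let $D_1$ be the image of the side of $J$ containing $s=0$ under $(s,\zeta)\mapsto s\zeta$. Let $D_2$ be the image of the other side under $(s,\zeta)\mapsto(R-s)\zeta$. Both are interiors of smooth Jordan curves around the origin. Both maps preserve the measure $\mathrm ds\,\mathrm d\theta$, so $\ell(D_1)+\ell(D_2)=R$. On the other hand, $J$ avoids $Z_1$ and $Z_2$, so Lemma \ref{lem:carleman} gives $\ell(D_1)>a$ and $\ell(D_2)>b$. This is a contradiction.
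\end{proof}

\subsubsection{The model problem}

From now on, $\lambda\in\mathcal C_1$ satisfies $m_j(\lambda)\ge\kappa$ for $j<d$. We write $\Lambda:=\diag(\lambda)$ and $\chi:=\chi_\lambda$. Let $\fn$ be the space of strictly lower triangular matrices, with the real scalar product
$$
\langle z,v\rangle:=\operatorname{Re}\tr\big([z,\Lambda]\,v^*\big)=\operatorname{Re}\sum_{i>j}(\lambda_j-\lambda_i)\,z_{ij}\,\overline{v_{ij}}
$$
and the corresponding norm $|\cdot|$. The torus $T$ acts isometrically on $\fn$ by $t\cdot z:=tzt^{-1}$.

\begin{prop}\label{prop:flat}
Let $h$ be plurisubharmonic on $\fn$, with $h(0)=0$. Let $\xi=a\,w$ and $\eta=-b\,w$, where $w\in\fn$ and $a,b\ge0$. Then there exist $t\in T$ and $c\in\fn$ such that
\begin{equation}\label{eqn:flat}
\begin{aligned}
h\big(t\cdot(\xi+c)\big)&\ge2\langle\xi,c\rangle+2|c|^2,\\
h\big(t\cdot(\eta+c)\big)&\ge2\langle\eta,c\rangle+2|c|^2 .
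\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Write $w=w_2+\dots+w_d$, where $w_i$ is supported on the $i$-th row. The $w_i$ are mutually orthogonal. We construct by induction on $i$ real numbers $u_2,\dots,u_i$ and an element $t_i\in T$ such that the matrices
$$
x_i:=\sum_{2\le j\le i}(a+u_j)\,w_j,\qquad y_i:=-\sum_{2\le j\le i}(b-u_j)\,w_j
$$
satisfy
\begin{align*}
h(t_i\cdot x_i)&\ge\sum_{2\le j\le i}\big(2au_j+2u_j^2\big)|w_j|^2,\\
h(t_i\cdot y_i)&\ge\sum_{2\le j\le i}\big(-2bu_j+2u_j^2\big)|w_j|^2 .
\end{align*}

Start with $t_1:=\one$ and $x_1=y_1=0$. If $w_i=0$, take $u_i:=0$ and $t_i:=t_{i-1}$. Otherwise, apply Proposition \ref{prop:plane} to the subharmonic functions
\begin{align*}
h_1(z)&:=|w_i|^{-2}\Big[h\big(t_{i-1}\cdot(x_{i-1}+z\,w_i)\big)-h(t_{i-1}\cdot x_{i-1})\Big],\\
h_2(z)&:=|w_i|^{-2}\Big[h\big(t_{i-1}\cdot(y_{i-1}-z\,w_i)\big)-h(t_{i-1}\cdot y_{i-1})\Big].
\end{align*}
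The subtracted values are finite by the inductive hypothesis. We obtain $u_i$ and $\zeta$. Let $t'\in T$ have $i$-th diagonal entry $\zeta$, and all other diagonal entries equal to $1$. Then $t'$ fixes $x_{i-1}$ and $y_{i-1}$, and $t'\cdot w_i=\zeta w_i$. Thus $t_i:=t_{i-1}t'$ completes the inductive step.

The statement holds with $t:=t_d$ and $c:=\sum_iu_iw_i$.
\end{proof}

\subsubsection{Coordinates on the flag manifold}

Let $N:=\one+\fn$. For $z\in\fn$ there is a unique $\cA(z)\in N$ such that
\begin{equation}\label{eqn:chart}
\cA(z)\,\Lambda\,\cA(z)^{-1}=\Lambda+[z,\Lambda].
\end{equation}
Indeed, the equation $[A,\Lambda]=[z,\Lambda]A$ determines the entries $A_{ij}$ by induction on $i-j$. The map $\cA:\fn\to N$ is a polynomial bijection, and it depends smoothly on $\lambda$. It satisfies $\cA(z)=\one+z+O(|z|^2)$ and $\cA(t\cdot z)=t\cA(z)t^{-1}$.

We shall repeatedly use the following consequence of (\ref{eqn:chi}). If $P$ is a positive diagonal matrix, then
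\begin{equation}\label{eqn:dchi}
\chi\big(P^{-1/2}(\one+Y)\big)=\chi(P^{-1/2})+2\operatorname{Re}\tr(\Lambda Y)+O(\|Y\|^2).
\end{equation}

\begin{lem}\label{lem:growth}
For every $z\in\fn$ we have $\chi\big(\cA(z)\big)\le|z|^2$.
\end{lem}

\begin{proof}
For $s\ge0$, set $A_s:=e^{s\Lambda}\cA(z)e^{-s\Lambda}$ and $Y_s:=e^{s\Lambda}[z,\Lambda]e^{-s\Lambda}$. Then $A_s\Lambda A_s^{-1}=\Lambda+Y_s$, and $A_s\to\one$ as $s\to+\infty$. Write $A_s=k_sb_s$ with $k_s\in K$ and $b_s\in B$, and set $\Lambda_s:=k_s\Lambda k_s^*$. By (\ref{eqn:equiv}), (\ref{eqn:dchi}) and left $K$-invariance,
$$
\frac{\mathrm d}{\mathrm ds}\chi(A_s)=2\tr(\Lambda\Lambda_s)-2\tr(\Lambda^2)=-\|\Lambda_s-\Lambda\|^2 .
$$
Moreover $\tr\big((\Lambda+Y_s)\Lambda_s\big)=\tr(b_s\Lambda b_s^{-1}\Lambda)=\tr(\Lambda^2)$. Since $Y_s$ is strictly lower triangular and $\Lambda_s-\Lambda$ is Hermitian, it follows that
$$
\tfrac12\|\Lambda_s-\Lambda\|^2=\tr\big(Y_s(\Lambda_s-\Lambda)\big)\le\tfrac1{\sqrt2}\,\|Y_s\|\,\|\Lambda_s-\Lambda\| .
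$$
Hence $\|\Lambda_s-\Lambda\|^2\le2\|Y_s\|^2$. Integrating in $s$, we get
$$
\chi\big(\cA(z)\big)\le\int_0^{\infty}2\sum_{i>j}(\lambda_j-\lambda_i)^2\,|z_{ij}|^2\,e^{-2s(\lambda_j-\lambda_i)}\,\mathrm ds=|z|^2,
$$
as claimed.
\end{proof}

A faithful state $X$ has a unique Cholesky factorization
\begin{equation}\label{eqn:chol}
X=APA^*,\qquad A=\cA(\xi_X),\quad P=\diag(p_1,\dots,p_d),
\end{equation}
with $\xi_X\in\fn$ and $p_i>0$. Here $\Delta_j(X)=p_1\cdots p_j$, so that
\begin{equation}\label{eqn:DRchol}
\DR(\Lambda\|X)=-\Ent(\lambda)-\sum_i\lambda_i\log p_i=-\Ent(\lambda)+\chi(P^{-1/2}).
\end{equation}

\begin{lem}\label{lem:gradient}
For $v\in\fn$, let $k_s:=e^{s(v-v^*)}\in K$. Then
$$
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\DR\big(k_s^*\Lambda k_s\,\big\|\,X\big)=2\langle\xi_X,v\rangle .
$$
\end{lem}

\begin{proof}
We have $\DR(k_s^*\Lambda k_s\|X)=\DR(\Lambda\|k_sXk_s^*)$. Differentiating (\ref{eqn:chol}) shows that $\dot P$ is the diagonal part of $A^{-1}\dot X(A^*)^{-1}$. Here $\dot X=YX+XY^*$ with $Y=v-v^*$, so $\dot p_i/p_i=2\operatorname{Re}(A^{-1}YA)_{ii}$. By (\ref{eqn:DRchol}) and (\ref{eqn:chart}), the derivative equals
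$$
-2\operatorname{Re}\tr\big((\Lambda+[\xi_X,\Lambda])(v-v^*)\big)=2\langle\xi_X,v\rangle ,
$$
as claimed.
\end{proof}

The next Lemma compares rotations of the flag manifold with translations in the chart $\cA$.

\begin{lem}\label{lem:taylor}
There is a constant $C=C(d,\kappa)$ with the following property. Let $U\in\mathcal P_\lambda$, and set $h:=U\circ\cA$. Let $X\ge\kappa\one$ be a state, and write $\xi:=\xi_X$. Given $t\in T$ and $c,v\in\fn$ with $|c|,|v|\le1$, set $k:=t\,e^{v-v^*}$. Then
\begin{align*}
\DR(\Lambda\|X)-I_U(kXk^*)\ \ge\ {}&h\big(t\cdot(\xi+c)\big)-2\langle\xi,v\rangle-|c|^2-C|c-v|^2\\
&-C\big(|\xi|+|c|+|v|\big)\big(|c|^2+|v|^2\big).
\end{align*}
\end{lem}

\begin{proof}
Apply (\ref{eqn:key}) with $\Gamma=kAP^{1/2}$ and $g=t\cA(\xi+c)$. Since $U$ is right $T$-invariant, $U(g)=h\big(t\cdot(\xi+c)\big)$. In view of (\ref{eqn:DRchol}), we get
$$
\DR(\Lambda\|X)-I_U(kXk^*)\ge h\big(t\cdot(\xi+c)\big)-F_\xi(c,v),
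$$
where
$$
F_\xi(c,v):=\chi\Big(P^{-1/2}\cA(\xi)^{-1}e^{v^*-v}\cA(\xi+c)\Big)-\chi(P^{-1/2}).
$$
The function $F$ does not involve $U$. We regard it as a smooth function of the independent variables $(\lambda,P,\xi,c,v)$. These range in a compact set, since $\kappa\le p_i\le1$ and $|\xi|$ is bounded in terms of $d$ and $\kappa$. All the estimates below are therefore uniform.

We have $F_\xi(0,0)=0$. The matrix $\cA(\xi)^{-1}\,\mathrm d_\xi\cA(c)$ lies in $\fn$. By (\ref{eqn:dchi}) and (\ref{eqn:chart}), the differential of $F_\xi$ at $(0,0)$ is thus
$$
(c,v)\mapsto2\operatorname{Re}\tr\big((\Lambda+[\xi,\Lambda])(v^*-v)\big)=2\langle\xi,v\rangle .
$$
Hence $F_\xi(c,v)-2\langle\xi,v\rangle-F_0(c,v)$ vanishes to second order at $(c,v)=(0,0)$, and it vanishes identically when $\xi=0$. By Taylor's formula,
\begin{equation}\label{eqn:F1}
F_\xi(c,v)=2\langle\xi,v\rangle+F_0(c,v)+O\big(|\xi|\,(|c|^2+|v|^2)\big).
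\end{equation}

To estimate $F_0$, consider
$$
\Theta(y):=\chi(P^{-1/2}y)-\chi(P^{-1/2})-\chi(y)\qquad(y\in G).
$$
This descends to a smooth function on $G/B$. By (\ref{eqn:dchi}), it vanishes to second order at the base point. For $y=e^{v^*-v}\cA(c)$, the distance of $yB$ from the base point is $O(|c-v|+|c|^2+|v|^2)$, because $v^*$ is tangent to $B$. Moreover $\chi(y)=\chi(\cA(c))\le|c|^2$ by Lemma \ref{lem:growth}. Therefore
\begin{equation}\label{eqn:F2}
F_0(c,v)=\chi(y)+\Theta(y)\le|c|^2+O\big(|c-v|^2+(|c|^2+|v|^2)^2\big).
\end{equation}
The Lemma follows from (\ref{eqn:F1}) and (\ref{eqn:F2}).
\end{proof}

\subsection{The proof}

Let us call a state $\tau$ \emph{undominated} if no state $\tau'$ satisfies both
$$
\DR(\tau'\|\rho)<\DR(\tau\|\rho)\quad\text{and}\quad\DR(\tau'\|\sigma)<\DR(\tau\|\sigma).
$$
Every element of $\mathcal M(r)$ is undominated.

\begin{prop}\label{prop:main}
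There exists $\delta=\delta(d,\kappa)>0$ with the following property. Let $\rho,\sigma\ge\kappa\one$ be states, and let $\tau$ be an undominated state satisfying (\ref{eqn:hyp}), with spectrum $\lambda$. Then for every $U\in\mathcal P_\lambda$ there exists $k\in K$ such that
$$
I_U(k\rho k^*)\le\DR(\tau\|\rho),\qquad I_U(k\sigma k^*)\le\DR(\tau\|\sigma).
$$
\end{prop}

\begin{proof}
After conjugating the three states by the same unitary matrix, we may assume that $\tau=\Lambda$. Set $\xi:=\xi_\rho$ and $\eta:=\xi_\sigma$. By Lemma \ref{lem:gradient}, no $v\in\fn$ has $\langle\xi,v\rangle<0$ and $\langle\eta,v\rangle<0$. Hence
$$
\xi=a\,w,\qquad\eta=-b\,w,\qquad\text{with }a,b\ge0\text{ and }|w|=1.
$$
The statement is symmetric in $\rho$ and $\sigma$, so we may assume that $a\le b$.

If $\|[\Lambda,X]\|<\delta$, then the off-diagonal part of $X$ has norm less than $\delta/\kappa$. Moreover $\xi_X$ depends smoothly on $(\lambda,X)$, and vanishes when $X$ is diagonal. Thus (\ref{eqn:hyp}) implies that $a\le C'\delta$, with $C'=C'(d,\kappa)$. It is therefore enough to prove the claim when $a$ is small in terms of $d$ and $\kappa$.

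Left translation of $U$ by an element of $K$ preserves $\mathcal P_\lambda$, and composes $I_U$ with a unitary conjugation. We may therefore assume that $U(\one)=0$. Then $h:=U\circ\cA$ is plurisubharmonic on $\fn$, and $h(0)=0$. Let $t$ and $c$ be given by Proposition \ref{prop:flat}.

By (\ref{eqn:key}) with $\Gamma=\one$ and Lemma \ref{lem:growth}, we have $h(z)\le|z|^2$ for all $z$. The first inequality in (\ref{eqn:flat}) then gives $2\langle\xi,c\rangle+2|c|^2\le|\xi+c|^2$, that is,
$$
|c|\le a .
$$

Let $C$ be the constant of Lemma \ref{lem:taylor}, and set
$$
v:=c+3C\,|c|^2\,w,\qquad k:=t\,e^{v-v^*}.
$$
The second summand in $v$ costs little in the inequality for $\rho$, and compensates for the error proportional to $b$ in the inequality for $\sigma$. If $a$ is small, then $|v|\le2|c|\le1$. Lemma \ref{lem:taylor} and (\ref{eqn:flat}) now give
\begin{align*}
\DR(\Lambda\|\rho)-I_U(k\rho k^*)&\ge|c|^2\,\big[1-6Ca-9C^3a^2-5C(a+3a)\big],\\
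\DR(\Lambda\|\sigma)-I_U(k\sigma k^*)&\ge|c|^2\,\big[1+6Cb-9C^3a^2-5C(b+3a)\big].
\end{align*}
Both brackets are at least $1-26Ca-9C^3a^2$, which is positive when $a$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:keyl}]
Let $\delta$ be as in Proposition \ref{prop:main}. Choose $0<r_l<r$ with $r_l\to r$, and $\tau_l\in\mathcal M(r_l)$. We may assume that $\tau_l$ converges to a state $\tau$. Since $\EK$ is continuous from the left, $\tau\in\mathcal M(r)$. Thus $\tau$ satisfies (\ref{eqn:hyp}), and so does $\tau_l$ for large $l$.

Let $\lambda$ be the spectrum of such a $\tau_l$. By Proposition \ref{prop:main}, for every $U\in\mathcal P_\lambda$ there exists $k\in K$ with
$$
I_U(k\sigma k^*)\le r_l<r,\qquad I_U(k\rho k^*)\le\EK(r_l).
$$
Theorem \ref{thm:formula} then gives $\Ecov(r)\le\EK(r_l)$. Letting $l\to\infty$, we obtain $\Ecov(r)\le\EK(r)$. The opposite inequality holds because Keyl's measurement is covariant.
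\end{proof}

\section{Proof of Corollaries \ref{cor:ends} and \ref{cor:open}}

\begin{proof}[Proof of Corollary \ref{cor:ends}]
The function $\DR(\cdot\|\sigma)$ is continuous on the compact set of states, and vanishes only at $\sigma$. Hence $\mathcal M(r)$ lies in any given neighborhood of $\sigma$ when $r$ is small. If $\sigma$ has simple spectrum, choose $0<\kappa<\gap(\sigma)$ with $\rho,\sigma\ge\kappa\one$. Then (\ref{eqn:hyp}) holds near $\sigma$, and Theorem \ref{thm:keyl} gives the first statement.

The function $\EK$ is continuous from the left, and vanishes for $r\ge\DR(\rho\|\sigma)$. Hence, given a neighborhood of $\rho$, there is $r_1\in\big(0,\DR(\rho\|\sigma)\big)$ such that $\mathcal M(r)$ lies in it for all $r\ge r_1$. The second statement follows in the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
Write $\rho_0=\diag(x)$ and $\sigma_0=\diag(y)$. For $s\in[0,1]$, define $\lambda^s\in\mathcal C_1$ by
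$$
\lambda^s_i:=x_i^s\,y_i^{1-s}/Z_s,\qquad Z_s:=\sum_ix_i^s\,y_i^{1-s}.
$$
The states $\diag(\lambda^s)$ form a compact set $\mathcal S$. They have simple spectra, and they commute with $\rho_0$ and $\sigma_0$. We claim that every undominated state $\tau$ for the pair $(\rho_0,\sigma_0)$ belongs to $\mathcal S$.

Let $\lambda$ be the spectrum of $\tau$, and set
$$
e_1(s):=\DR(\tau\|\rho_0)-D(\lambda^s\|x),\qquad e_2(s):=\DR(\tau\|\sigma_0)-D(\lambda^s\|y).
$$
Comparing $\tau$ with $\diag(\lambda^s)$, we see that $\min\{e_1(s),e_2(s)\}\le0$ for all $s$. We may assume that $\tau\ne\rho_0,\sigma_0$. Then $e_2(0)>0$ and $e_1(1)>0$, so that $e_1(0)\le0$ and $e_2(1)\le0$. By continuity, $e_1(s)=e_2(s)\le0$ for some $s\in(0,1)$. For this $s$,
\begin{align*}
0\ge s\,e_1(s)+(1-s)\,e_2(s)={}&D(\lambda\|\lambda^s)+s\,\big[\DR(\tau\|\rho_0)-D(\lambda\|x)\big]\\
&+(1-s)\,\big[\DR(\tau\|\sigma_0)-D(\lambda\|y)\big].
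\end{align*}
By (\ref{eqn:spectral}), all three summands are nonnegative, so they vanish. Hence $\lambda=\lambda^s$, and the equality case of (\ref{eqn:spectral}) gives $\tau=\diag(\lambda^s)$. This proves the claim.

Now let $(\rho_l,\sigma_l)\to(\rho_0,\sigma_0)$, and let $\tau_l$ be undominated for $(\rho_l,\sigma_l)$. Since $\DR$ is continuous, every limit point of $(\tau_l)$ is undominated for $(\rho_0,\sigma_0)$, and so lies in $\mathcal S$.

Choose $\kappa>0$ smaller than $x_d$, $y_d$ and $\min_{\mathcal S}\gap$. By the above, for every pair $(\rho,\sigma)$ close enough to $(\rho_0,\sigma_0)$ we have $\rho,\sigma\ge\kappa\one$, and all undominated states satisfy (\ref{eqn:hyp}). Theorem \ref{thm:keyl} then applies for every $r>0$.
\end{proof}

\end{document}
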